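\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\tM}{\widetilde M}
\newcommand{\tH}{\widetilde H}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inte}{int}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\title[Cancelling returns and the entropy gap]{Cancelling returns and the entropy gap in pseudo-Anosov isotopy classes}
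\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Pseudo-Anosov homeomorphism, Nielsen classes, topological entropy, winding number}

\begin{document}

\begin{abstract}
Let $g$ be a surface diffeomorphism isotopic to a pseudo-Anosov homeomorphism $f$. Carrasco, F.~Rodriguez-Hertz, J.~Rodriguez-Hertz and Ures proved, for $g$ of class $C^\infty$, that the number of nonempty Nielsen classes of $g^n$ grows at the exponential rate $\htop(g)$ exactly when $\htop(g)=\htop(f)$. We give a short proof of this theorem and of the strict entropy gap behind it, based on a winding number. The proof uses no conditional measures, holonomies or Sard theorem, and it applies to every $C^{1+\alpha}$ diffeomorphism.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $M$ is a closed connected orientable surface of genus at least two, and $f\colon M\to M$ is a pseudo-Anosov homeomorphism with stretch factor $\lambda>1$. Its entropy is $\log\lambda$, and no homeomorphism $g$ isotopic to $f$ (written $g\simeq f$) has less. When $g$ has more, one may ask whether Nielsen theory accounts for the excess.

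\begin{definition}
Two fixed points of $g^n$ belong to the same \emph{Nielsen class} if some lift of $g^n$ to the universal cover fixes a lift of each. Let $C_n(g)$ be the number of nonempty classes, whatever their index, and put
\[
 h_N(g)=\limsup_{n\to\infty}\frac1n\log\max\{1,C_n(g)\}.
\]
\end{definition}

Between $g$ and its Nielsen classes stands the \emph{global orbit quotient} $\Phi_g\colon L(g)\to L(g)$. This is an expansive factor of $g$, constructed by Fathi \cite{Fathi} following Handel's work on global shadowing \cite{Handel}. By \cite{HHU}, it identifies two points exactly when they have lifted orbits at bounded distance. We prove the following statements.

\begin{theorem}[Entropy formula]\label{thm:formula}
Suppose that $g\simeq f$ is a $C^{1+\alpha}$ diffeomorphism for some $\alpha>0$, or a $C^1$ Axiom~A diffeomorphism. Then
\[
 h_N(g)=\limsup_{n\to\infty}\frac1n\log\max\{1,\#\Fix(\Phi_g^n)\}=\htop(\Phi_g).
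\]
\end{theorem}

\begin{theorem}[Strict entropy gap]\label{thm:gap}
Under the same hypothesis, $\htop(\Phi_g)>\htop(f)$ implies $\htop(g)>\htop(\Phi_g)$.
\end{theorem}

\begin{corollary}\label{cor:main}
Under the same hypothesis, $h_N(g)=\htop(g)$ if and only if $\htop(g)=\htop(f)$.
\end{corollary}

Theorem~\ref{thm:formula} is due to Carrasco, F.~Rodriguez-Hertz, J.~Rodriguez-Hertz and Ures \cite{CHHU}. So are Theorem~\ref{thm:gap} and Corollary~\ref{cor:main} for $C^\infty$ diffeomorphisms, and these form the main result of that paper. Its further theorem, on the continuity of $g\mapsto\htop(\Phi_g)$, is not treated here.

The difficulty lies in Theorem~\ref{thm:gap}. The proof in \cite{CHHU}, which builds on \cite{CHHU0}, assumes that the two entropies agree and deduces that the quotient map is almost everywhere injective along Pesin manifolds. It then contradicts this by means of a fold in the unstable manifold of a periodic point lying over an endpoint of a dual tree. That route requires relative entropy, Ledrappier--Young theory, homoclinic approximation, Ben Ovadia's product structure for measures of maximal entropy, and a dynamical Sard theorem, which is the source of the $C^\infty$ hypothesis.

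We exhibit the additional entropy directly. Lift a measure of the quotient with entropy greater than $\log\lambda$, and enclose a set of positive measure in a small rectangle $R$ with stable and unstable sides. The two stable sides correspond to two points of a tree. The segment joining these points grows only at the rate $\lambda$, so it carries no measure. As a result, the stable sides can be joined in the universal cover by a path that avoids the preimage of $R$ under every long return to a suitable subset. This preimage is a strip with both ends far away, so it passes through $R$ algebraically zero times. Hyperbolicity supplies one passage, and hence there is a second (Figure~\ref{fig}). Each long return therefore doubles the number of orbits, and typical points return with positive frequency. From smooth ergodic theory we need only Ruelle's inequality and Lyapunov charts with their local invariant manifolds.

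The idea that the tree geometry forces a second intersection comes from the fold argument of \cite{CHHU0,CHHU}. What is new here is to obtain it from a degree count that needs no transversality, and to convert it into entropy. The other devices are known. Rectangles bounded by invariant manifolds are used in \cite{BCS,CLP}, and in \cite{CGLT} to study fibers of monotone factors. Our branches are the ``stretching along paths'' of Papini and Zanolin \cite{PZ}, a variant of the horseshoes of Kennedy and Yorke \cite{KY}, and our winding number is a form of the degree of a covering relation \cite{ZG}. Topological crossings replace transverse ones in Burns and Weiss \cite{BW}, and recently in Lin and Tian's uniqueness theorem for measures of maximal entropy in class $C^{1+\alpha}$ \cite{LT}. The final count is analogous to the loss of entropy under a symbolic factor code that collapses a diamond \cite[\S8.1]{LM}. Our proof of Theorem~\ref{thm:formula} follows the scheme of \cite{CHHU}, with a planar fixed point theorem in place of Katok's closing lemma.

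Section~\ref{sec:trees} describes the tree coordinates, and Section~\ref{sec:measures} constructs the rectangle. Section~\ref{sec:proofs} contains the cancellation argument and the proofs of the three statements. Section~\ref{sec:questions} records two questions that the method leaves open.

\section{Dual trees and the orbit quotient}\label{sec:trees}

\subsection{Fathi's construction}
The facts in this subsection are from \cite[\S\S1--2]{Fathi}. Let $\pi\colon\tM\to M$ be the universal cover, $\Gamma$ its deck group, and $F,G$ lifts of $f,g$ joined by a lifted isotopy. The completed leaf spaces of the lifted stable and unstable foliations of $f$ are real trees $(\widehat{\mathcal T}^s,d_s)$ and $(\widehat{\mathcal T}^u,d_u)$. If $q_\sigma\colon\tM\to\widehat{\mathcal T}^\sigma$ is the projection, then $d_\sigma(q_\sigma x,q_\sigma y)$ is the infimum of the transverse measures of paths from $x$ to $y$. The lift $F$ induces homotheties $F_s$ and $F_u$ of the trees, of ratios $\lambda$ and $\lambda^{-1}$.

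Give the product of the trees the maximum metric. The group $\Gamma$ acts on it isometrically, freely and properly discontinuously, and $F_s\times F_u$ descends to a homeomorphism $\Phi$ of the quotient metric space $Z$. Since $F^{\pm1}$ and $G^{\pm1}$ are at bounded distance, the limits
\[
 a=\lim_{n\to\infty}F_s^{-n}\circ q_s\circ G^n,\qquad
 b=\lim_{n\to\infty}F_u^{n}\circ q_u\circ G^{-n}
\]
exist uniformly on $\tM$. The continuous map $\tH=(a,b)$ is $\Gamma$-equivariant and descends to $H_g\colon M\to Z$, with $H_g\circ g=\Phi\circ H_g$. By definition, $L(g)=H_g(M)$ and $\Phi_g=\Phi|_{L(g)}$. The map $\Phi_g$ is expansive and has a subsystem conjugate to $f$. In particular,
\begin{equation}\label{eq:basic}
 \log\lambda\le\htop(\Phi_g)\le\htop(g).
\end{equation}
Every lift $T$ of $g^n$, $n\in\mathbb Z$, has the form $\tau G^n$ with $\tau\in\Gamma$, and therefore satisfies
\begin{equation}\label{eq:scaling}
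\begin{aligned}
 d_s(a(Tx),a(Ty))&=\lambda^{n}\,d_s(a(x),a(y)),\\
 d_u(b(Tx),b(Ty))&=\lambda^{-n}\,d_u(b(x),b(y)).
\end{aligned}
\end{equation}

\subsection{Paths over a segment}
We write $[t,t']$ for the segment between two points of a tree.

\begin{lemma}\label{lem:path}
Given $x,y\in\tM$ and $\delta>0$, there is a path $\beta$ from $x$ to $y$ such that $a(\beta)$ lies within distance $\delta$ of $[a(x),a(y)]$.
\end{lemma}

\begin{proof}
Put $a_n=F_s^{-n}\circ q_s\circ G^n$ and $\varepsilon_n=\sup d_s(a_n,a)$. Join $G^nx$ to $G^ny$ by a path whose transverse measure exceeds $d_s(q_sG^nx,q_sG^ny)$ by at most $1$. Its image in the tree stays within distance $1$ of $[q_sG^nx,q_sG^ny]$. Let $\beta$ be the image of this path under $G^{-n}$. Then $a_n(\beta)$ lies within $\lambda^{-n}$ of $[a_n(x),a_n(y)]$, which in turn lies within $\varepsilon_n$ of $[a(x),a(y)]$. It suffices to take $n$ with $\lambda^{-n}+2\varepsilon_n<\delta$.
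\end{proof}

\section{Hyperbolic measures and rectangles}\label{sec:measures}

From now on $g$ is as in Theorem~\ref{thm:formula}. Fix an ergodic $\Phi_g$-invariant probability measure $\nu$ with entropy $h_\nu=h_\nu(\Phi_g)>0$. Choose an ergodic $g$-invariant probability measure $\mu$ with $(H_g)_*\mu=\nu$; almost every ergodic component of an invariant lift of $\nu$ will do. We also write $\mu$ for the corresponding $\Gamma$-invariant measure on $\tM$.

\subsection{Entropy and the tree coordinates}
For $0<\kappa<1$, let $S(n,r,\kappa)$ be the least number of Bowen balls of $\Phi_g$, of length $n$ and radius $r$, whose union has $\nu$-measure at least $\kappa$. Katok's entropy formula \cite[Theorem~1.1]{Katok}, valid on any compact metric space, states that
\[
 h_\nu=\lim_{r\to0}\liminf_{n\to\infty}\frac1n\log S(n,r,\kappa).
\]

\begin{lemma}\label{lem:count}
Let $E\subset\tM$ be a compact set on which $\pi$ is injective, and let $0<\kappa<1$ and $\Delta>0$. Suppose that, for infinitely many $n$, there are $m_n$ Borel subsets of $E$ whose union has measure at least $\kappa$ and whose $a$-images each have diameter at most $\Delta\lambda^{-n}$. Then $\liminf\frac1n\log m_n\ge h_\nu$ along these $n$.
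\end{lemma}

\begin{proof}
Given $r>0$, choose $k$ with $\Delta\lambda^{-k}<r$, and cut $E$ into $l$ pieces whose $b$-images have diameter less than $r$. Suppose that $x,y$ lie in the same piece and in the same one of the $m_n$ sets. By \eqref{eq:scaling}, the $\Phi_g$-orbits of $H_g(\pi x)$ and $H_g(\pi y)$ are less than $r$ apart at times $0,\dots,n-k$. Hence $S(n-k,r,\kappa)\le l\,m_n$, where $k$ and $l$ do not depend on $n$. Katok's formula gives the conclusion.
\end{proof}

\begin{corollary}\label{cor:null}
The level sets of $a$ and of $b$ are $\mu$-null. If $h_\nu>\log\lambda$, then $\mu(a^{-1}I)=0$ for every segment $I\subset\widehat{\mathcal T}^s$.
\end{corollary}

\begin{proof}
Suppose that $\mu(a^{-1}I)>0$, and take a compact set $E\subset a^{-1}I$ of positive measure on which $\pi$ is injective. Dividing $I$ into $m_n=\lceil\lambda^n\rceil$ equal parts, we get $h_\nu\le\log\lambda$ from Lemma~\ref{lem:count}. If $I$ is a point, we can take $m_n=1$ and get $h_\nu=0$, which is excluded. The statement for $b$ follows by reversing time.
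\end{proof}

\subsection{Lyapunov charts}\label{subsec:charts}
Since $h_\mu(g)\ge h_\nu>0$, Ruelle's inequality \cite{Ruelle} for $g$ and $g^{-1}$ shows that $\mu$ has one positive and one negative Lyapunov exponent. We use Pesin's charts in their usual form \cite[Theorem~S.3.1]{KH}. For every small $\varepsilon>0$ there are an invariant set $X$ of full measure and, measurably in $x\in X$, radii $r_x\in(0,\varepsilon)$ and linear isomorphisms $\ell_x\colon\mathbb R^2\to T_xM$ of norm at most one, with the following properties. The radii satisfy $e^{-\varepsilon}\le r_{gx}/r_x\le e^{\varepsilon}$. In the charts $\psi_x=\exp_x\circ\,\ell_x$, the maps $g$ and $g^{-1}$ are $\varepsilon$-close in $C^1$, on $[-r_x,r_x]^2$, to their derivatives at the origin. The derivative of $g$ is diagonal, expands horizontally and contracts vertically, at rates bounded away from $1$ independently of $x$ and $\varepsilon$. In the $C^1$ Axiom~A case, $\mu$ is carried by a uniformly hyperbolic set, and an adapted metric gives such charts with constant radius.

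Fix a small $\varepsilon$ and lift these objects equivariantly to $\tM$, keeping the notation. For $x\in X$ and $j\in\mathbb Z$ put
\[
 Q_x=\psi_x([-r_x,r_x]^2),\qquad Q_x^j=G^{-j}(Q_{G^jx}),\qquad
 W^s_x=\bigcap_{j\ge0}Q^j_x,\qquad W^u_x=\bigcap_{j\le0}Q^j_x .
\]
The map $G$ sends the vertical sides of each box outside the next box, and $G^{-1}$ sends the horizontal sides outside the previous one. Thus
\begin{equation}\label{eq:isolating}
 Q^{j-1}_x\cap Q^j_x\cap Q^{j+1}_x\subset\inte Q^j_x .
\end{equation}
By the Hadamard--Perron theorem \cite[Theorem~6.2.8]{KH}, $W^s_x$ and $W^u_x$ are the local stable and unstable manifolds of $x$. In the chart $\psi_x$ they are graphs through the origin of $\frac14$-Lipschitz functions on $[-r_x,r_x]$, over the vertical and the horizontal axis respectively.

By equivariance and compactness of $M$, the diameters of $a(Q_x)$ and $b(Q_x)$ are bounded independently of $x$. It follows from \eqref{eq:scaling} that \emph{$a$ is constant on $W^s_x$ and $b$ is constant on $W^u_x$}.

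\subsection{The rectangle}
A \emph{rectangle} is a set $R\subset\tM$ with a homeomorphism $(\xi,\eta)\colon R\to[0,1]^2$. Its vertical sides are $\{\xi=0\}$ and $\{\xi=1\}$, and its horizontal sides are $\{\eta=0\}$ and $\{\eta=1\}$.

\begin{lemma}\label{lem:rectangle}
There are a rectangle $R$ on which $\pi$ is injective, a Borel set $B\subset R\cap X$ with $\mu(B)>0$, and $\delta>0$ with the following properties.
\begin{enumerate}
\item The map $a$ takes constant values $a_-,a_+$ on the two vertical sides, and $b$ takes constant values $b_-,b_+$ on the two horizontal sides.
\item For $x\in B$, we have $R\subset\inte Q_x$, and $W^u_x\cap R$ is an arc with one endpoint on each vertical side.
\item For $x\in B$, we have $d_s(a(x),a_\pm)>2\delta$ and $d_u(b(x),b_\pm)>\delta$. If $h_\nu>\log\lambda$, then also $d_s(a(x),[a_-,a_+])>2\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a set $K\subset X$ of positive measure on which $(x,\ell_x,r_x)$ stays very close to one value $(z,\ell_z,r_z)$, and let $Q=\psi_z([-r_z/2,r_z/2]^2)$. The changes of chart are $C^1$-close to the identity. Hence every $x\in K$ satisfies $x\in\inte Q$ and $Q\subset\inte Q_x$, and in the chart $\psi_z$ the sets $W^s_x\cap Q$ and $W^u_x\cap Q$ are $\frac12$-Lipschitz graphs running across $Q$. Each stable graph meets each unstable graph exactly once. After discarding a null set, we may assume that every open set meeting $K$ meets it in positive measure.

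By Corollary~\ref{cor:null}, $K$ contains three points with distinct values of $a$. Their stable graphs are disjoint. The open strip between the outer two contains the middle point, so it meets $K$ in positive measure. Choose in this strip three points of $K$ with distinct values of $b$. The outer two of their unstable graphs cut from the closed strip a rectangle $R$ with the middle point in its interior. Then (1) holds and $\mu(K\cap\inte R)>0$.

By Corollary~\ref{cor:null} again, the distances in (3) are positive almost everywhere. Choose $\delta$ so small that the set $B$ of points of $K\cap\inte R$ satisfying (3) has positive measure. For $x\in B$, the graph $W^u_x\cap Q$ misses the two unstable graphs bounding $R$, because $b(x)\ne b_\pm$. This gives (2).
\end{proof}

\section{Entropy formula and entropy gap}\label{sec:proofs}

We keep $\nu$ and $\mu$, and fix $R$, $B$ and $\delta$ as in Lemma~\ref{lem:rectangle}.

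\subsection{Branches}
A \emph{crossing} is a path in $R$ with one endpoint on each vertical side. Let $T$ be a lift of $g^n$, $n\ge1$. A \emph{branch} of $T$ is a compact set $A\subset R\cap T^{-1}R$ such that every crossing has a subpath in $A$ whose image under $T$ is a crossing. Let $c(T)$ be the supremum of the cardinalities of finite families of pairwise disjoint branches of $T$. The next lemma is standard \cite{KY,PZ}.

\begin{lemma}\label{lem:branches}
For lifts of positive iterates of $g$ the following hold.
\begin{enumerate}
\item $c(T'T)\ge c(T')\,c(T)$.
\item $\sum_T c(T)\le e^{n\htop(g)}$, where $T$ ranges over the lifts of $g^n$.
\item Every branch of $T$ contains a fixed point of $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $A$ and $A'$ are branches of $T$ and $T'$, then $A\cap T^{-1}A'$ is a branch of $T'T$.

(2) Branches of distinct lifts of $g^n$ are disjoint, since $\pi|_R$ is injective. So let $A_1,\dots,A_m$ be pairwise disjoint branches of lifts of $g^n$. The sets $\pi A_i$ are compact and pairwise disjoint. Branches are nonempty and compose as in (1), so each of the $m^k$ itineraries of length $k$ through these sets is followed by an orbit of $g^n$. These orbits are separated at a scale independent of $k$. Thus $\log m\le\htop(g^n)=n\htop(g)$.

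(3) Let $A$ be a branch. By the intermediate value theorem, the compact set $\{y\in A:\xi(Ty)=\xi(y)\}$ meets every crossing. A compact subset of a square that meets every path from left to right contains a continuum joining the bottom to the top. On such a continuum, $\eta\circ T-\eta$ is nonnegative at the bottom and nonpositive at the top. It therefore has a zero, which is a fixed point of $T$.
\end{proof}

\subsection{Cancellation}
A \emph{return of length $n$} is a lift $T$ of $g^n$ such that $B\cap T^{-1}B\ne\varnothing$.

\begin{proposition}\label{prop:two}
There is $N\ge1$ such that every return $T$ of length at least $N$ has $c(T)\ge1$, and has $c(T)\ge2$ if $h_\nu>\log\lambda$.
\end{proposition}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[font=\small]
\draw[dashed] (0,0.4) ellipse (3.2 and 2.1);
\draw[line width=9pt,black!15] (-0.5,-2.2) -- (-0.5,1) arc (180:0:0.5) -- (0.5,-2.2);
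\draw[line width=9pt,black!45] (-0.5,-0.7) -- (-0.5,0.7) (0.5,-0.7) -- (0.5,0.7);
\draw (-1.5,-0.7) rectangle (1.5,0.7);
\draw[very thick] (-1.5,-0.7) -- (-1.5,0.7) .. controls (-1.5,2.45) and (1.5,2.45) .. (1.5,0.7) -- (1.5,-0.7);
\node at (-1.0,0) {$A_0$};
\node at (1.0,0) {$A_1$};
\node at (-1.8,-0.4) {$R$};
\node at (1.5,1.65) {$\beta$};
\node at (2.7,0.4) {$D$};
\node[right] at (0.7,-2.0) {$R'=T^{-1}R$};
\end{tikzpicture}
\caption{The strip $R'$ avoids the bold curve, formed by $\beta$ and the vertical sides of $R$, and its ends lie outside $D$. Its passage through $R$ along $A_0$ must be cancelled along $A_1$.}
\label{fig}
\end{figure}

\begin{proof}
If $h_\nu>\log\lambda$, use Lemma~\ref{lem:path} to join the vertical sides of $R$ by a path $\beta$ in $\tM$ such that $a(\beta)$ lies within $\delta$ of $[a_-,a_+]$. Otherwise put $\beta=\varnothing$. Let $D$ be a closed disk in the plane $\tM$ containing $R\cup\beta$, and choose $N$ so that
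\[
 \lambda^{-N}\diam a(R)<\delta,\qquad \lambda^N\delta>\diam b(D).
\]
Let $T$ be a return of length $n\ge N$. Fix $x\in B\cap T^{-1}B$ and put $R'=T^{-1}R$.

By \eqref{eq:scaling}, $a(R')$ lies within $\delta$ of $a(x)$. Lemma~\ref{lem:rectangle}(3) therefore shows that
\begin{equation}\label{eq:avoid}
 R'\text{ is disjoint from }\beta\text{ and from the vertical sides of }R .
\end{equation}
If $Ty$ lies on a horizontal side of $R$, then $d_u(b(Ty),b(Tx))>\delta$. Hence $d_u(b(y),b(x))>\lambda^n\delta$, and $y\notin D$. It follows that $\xi\circ T$ takes only the values $0$ and $1$ on $D\cap\partial R'$, so the map
\[
 \theta\colon D\to\mathbb R/\mathbb Z,\qquad
 \theta(y)=\begin{cases}\xi(Ty)\bmod 1,& y\in R',\\ 0,& y\notin R',\end{cases}
\]
is continuous.

Let $A$ be open and closed in $R\cap R'$. Define $\theta_A\colon R\to\mathbb R/\mathbb Z$ to be $\theta$ on $A$ and $0$ elsewhere. This map is also continuous, since the boundary of $A$ relative to $R$ lies in $\partial R'$. By \eqref{eq:avoid} it vanishes on the vertical sides. As $R$ is simply connected, $\theta_A$ has a continuous lift $\widehat\theta_A\colon R\to\mathbb R$ equal to $0$ on the left side. On the right side this lift is a constant integer $w(A)$, the \emph{winding number} of $A$. It can be computed along any crossing, and it is additive under disjoint unions.

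\begin{claim}\label{cl:branch}
If $w(A)\ne0$, then $A$ is a branch of $T$.
\end{claim}

Along any crossing, $\widehat\theta_A$ takes two different integer values. So there is a subpath on which it takes consecutive integer values at the endpoints and no integer value in between. The interior of this subpath lies in $A$, and so do its endpoints, since $A$ is closed. Along it, $\xi\circ T$ is another lift of $\theta_A$. The values of $\xi\circ T$ at the endpoints thus differ by one, so they are $0$ and $1$. This proves the claim.

\begin{claim}\label{cl:one}
Some open and closed subset $A_0$ of $R\cap R'$ has $w(A_0)=\pm1$.
\end{claim}

Let $V=\bigcap_{j=0}^nQ^j_x$ and $A_0=V\cap R\cap R'$, a closed set. A point of $A_0$ is interior to $Q^0_x=Q_x$ and to $Q^n_x=T^{-1}Q_{Tx}$ by Lemma~\ref{lem:rectangle}(2), and to the other $Q^j_x$ by \eqref{eq:isolating}. Hence $A_0$ is also open in $R\cap R'$.

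We compute $w(A_0)$ along the crossing $W^u_x\cap R$. By definition, $T^{-1}W^u_{Tx}=\bigcap_{j\le n}Q^j_x=W^u_x\cap V$. Thus
\[
 J:=T^{-1}(W^u_{Tx}\cap R)=W^u_x\cap V\cap R'
\]
is a subarc of $W^u_x$ containing $x$. By \eqref{eq:avoid} it misses the endpoints of the arc $W^u_x\cap R$, so it is contained in that arc. Consequently $J=W^u_x\cap A_0$. Along our crossing, $\theta_{A_0}$ vanishes outside $J$. On $J$ it has the lift $\xi\circ T$, which equals $0$ at one end and $1$ at the other, by Lemma~\ref{lem:rectangle}(2) applied to $Tx$. This proves the claim.

\begin{claim}\label{cl:zero}
If $h_\nu>\log\lambda$, then $w(R\cap R')=0$.
\end{claim}

Indeed, $\theta_{R\cap R'}$ is the restriction of $\theta$, which has a continuous real lift on the whole disk $D$. The union of $\beta$ and the two vertical sides is connected, and $\theta$ vanishes on it by \eqref{eq:avoid}. The lift therefore takes the same value on both sides, as claimed.

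\smallskip
By Claims~\ref{cl:branch} and~\ref{cl:one}, $A_0$ is a branch. If $h_\nu>\log\lambda$, then $A_1=(R\cap R')\setminus A_0$ has $w(A_1)=-w(A_0)\ne0$ by Claim~\ref{cl:zero}, so it is a second branch.
\end{proof}

\subsection{Counting returns}
Let $E_n$ be the set of $x\in B$ such that $g^j(\pi x)\in\pi B$ for at least $n\mu(B)/2$ values of $j\in\{1,\dots,n\}$, and $g^n(\pi x)\in\pi B$. By the ergodic theorem, the measure of the set where the first condition fails tends to zero, while the Ces\`aro averages of $\mu(\pi B\cap g^{-n}\pi B)$ tend to $\mu(B)^2$. Hence $\mu(E_n)\ge\mu(B)^2/2$ for all $n$ in an infinite set $\mathcal N$.

Let $\mathcal R_n$ be the finite set of lifts $T$ of $g^n$ that send some point of $E_n$ into $B$. The sets $R\cap T^{-1}R$, $T\in\mathcal R_n$, cover $E_n$, and their $a$-images have diameter at most $\lambda^{-n}\diam a(R)$. Lemma~\ref{lem:count} gives
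\begin{equation}\label{eq:many}
 \liminf_{n\in\mathcal N}\frac1n\log\#\mathcal R_n\ge h_\nu .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Suppose that two fixed points of $g^n$ have the same image under $H_g$. Choose lifts $x,y$ of them with $\tH(x)=\tH(y)$, let $T$ be the lift of $g^n$ fixing $x$, and write $Ty=\tau y$ with $\tau\in\Gamma$. By \eqref{eq:scaling},
\[
 \tau\tH(y)=\tH(Ty)=\tH(Tx)=\tH(y).
\]
The action is free, so $Ty=y$, and the two points lie in one Nielsen class. Hence $C_n(g)\le\#\Fix(\Phi_g^n)$. By expansivity, the growth rate of $\#\Fix(\Phi_g^n)$ is at most $\htop(\Phi_g)$. In view of the variational principle, it remains to prove $h_N(g)\ge h_\nu$ for every ergodic $\nu$ of positive entropy.

Let $n\ge N$. By Proposition~\ref{prop:two} and Lemma~\ref{lem:branches}(3), every $T\in\mathcal R_n$ has a fixed point $y_T\in R$. Suppose that $\pi y_T$ and $\pi y_{T'}$ lie in the same Nielsen class. Then $T'$ fixes $\tau y_T$ for some $\tau\in\Gamma$, so $T'=\tau T\tau^{-1}$. By \eqref{eq:scaling}, all fixed points of $T'$ have the same image under $\tH$. Thus $\tau\tH(y_T)=\tH(y_{T'})$, and $\tau$ belongs to
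\[
 \Gamma_0=\{\tau\in\Gamma:\tau\tH(R)\cap\tH(R)\ne\varnothing\}.
\]
This set is finite by proper discontinuity, and it does not depend on $n$. We obtain $C_n(g)\ge\#\mathcal R_n/\#\Gamma_0$, and \eqref{eq:many} gives $h_N(g)\ge h_\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
An expansive homeomorphism of a compact metric space has an ergodic measure of maximal entropy \cite[Chapter~8]{Walters}. We may therefore take $\nu$ with $h_\nu=\htop(\Phi_g)>\log\lambda$.

Let $n\in\mathcal N$ be large, put $k=\lfloor n\mu(B)/(2N)\rfloor$, and let $T\in\mathcal R_n$. Choose $x\in E_n$ with $Tx\in B$. The orbit of $\pi x$ visits $\pi B$ at no fewer than $kN$ times in $\{1,\dots,n\}$, the last of which is $n$. Cutting it at the visits numbered $N,2N,\dots,(k-1)N$ expresses $T$ as a composition of $k$ returns, each of length at least $N$. By Proposition~\ref{prop:two} and Lemma~\ref{lem:branches}(1), $c(T)\ge2^k$. Lemma~\ref{lem:branches}(2) now gives
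\[
 e^{n\htop(g)}\ge2^k\,\#\mathcal R_n ,
\]
and from \eqref{eq:many} we conclude that
\begin{equation}\label{eq:gap}
 \htop(g)\ge\htop(\Phi_g)+\frac{\mu(B)}{2N}\log2 .
\end{equation}
The last term is positive.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
By Theorem~\ref{thm:formula}, $h_N(g)=\htop(\Phi_g)$. If $\htop(g)=\log\lambda$, then \eqref{eq:basic} gives $h_N(g)=\htop(g)$. Conversely, if $\htop(\Phi_g)=\htop(g)$, then Theorem~\ref{thm:gap} and \eqref{eq:basic} force this common value to be $\log\lambda$.
\end{proof}

\section{Questions}\label{sec:questions}

Both of the following questions were raised in \cite{CHHU}.

\begin{question}
Are Theorems~\ref{thm:formula} and~\ref{thm:gap} true for every homeomorphism $g\simeq f$? Our argument uses differentiability only through the charts of Section~\ref{subsec:charts}. They provide the rectangle of Lemma~\ref{lem:rectangle} and the set of nonzero winding number in Claim~\ref{cl:one}.
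\end{question}

\begin{question}
Is the gap bounded away from zero among the smooth representatives with a given quotient of entropy greater than $\log\lambda$? The bound \eqref{eq:gap} depends on $g$ through $\mu(B)$ and $N$, and does not decide this.
\end{question}

\end{document}
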